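# Additive aging and the limits of super-aging in two-dimensional random ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-time autocorrelation of the site-diluted Ising ferromagnet on the square lattice after a quench from infinite temperature. Under a connectivity condition that holds at low temperature for every concentration above the percolation threshold, we prove that $C(t,t_w)=C_{st}(t)+q\,\Phi(t,t_w)$, with an error that vanishes as $t_w\to\infty$ uniformly in $t$. Here $q$ is the Edwards–Anderson parameter and $\Phi$ is the autocorrelation of the local phase. We bound $\Phi$ from both sides in terms of the domain size, and the upper bound yields the Fisher–Huse inequality $\lambda\ge1$. The super-aging form proposed for this model by Paul, Schehr and Rieger cannot hold asymptotically at any positive temperature.

---

A pure ferromagnet quenched into its ordered phase develops domains of growing size $L(t)$. The spin autocorrelation $C(t,t_w)$ between times $t_w$ and $t_w+t$ is believed to be a sum of two terms [1]. One is stationary and describes fluctuations inside a domain. The other ages: it depends on $L(t_w+t)/L(t_w)$ and decays as the power $-\lambda$ of this ratio. Fisher and Huse [2], and Yeung, Rao and Desai [3], argued from scaling assumptions that $\lambda\ge d/2$.

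With quenched disorder this picture has been contested. From simulations of the site-diluted square lattice, Paul, Schehr and Rieger [4] reported an algebraic stationary term, a violation of $\lambda\ge1$, and an aging term

$$\mathcal C\big(h(t)/h(t_w)\big),\qquad h(u)=\exp\!\big[u^{1-\mu}/(1-\mu)\big],\qquad \mu>1. \tag{1}$$

Later simulations [5,6] favor scaling in $L(t_w+t)/L(t_w)$ and the logarithmic growth predicted by Huse and Henley [7], and Ref. [5] finds $\lambda>1$. Kurchan's inequalities [8] have been quoted against (1). They do exclude scaling in $t/t_w^\mu$. However, they are invariant under reparametrization of time, so they allow a function of the ratio of two readings of a clock $h$.

Rigorous work has addressed other questions. Wouts [9] bounded the equilibrium relaxation, for which Huse and Fisher [10] had predicted a power law. Gheissari and Sly [11] treated strongly biased initial states of the pure model. For the symmetric quench, Holley's argument [12] gives convergence to Gibbs states, and Newman and Stein [13] showed how translation invariance keeps the system from settling in one phase. None of these determines the form of $C$.

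Here we prove the additive structure with an explicit error, identify its aging term, establish the Fisher–Huse bound, and disprove (1).

Each site $x\in\mathbb Z^2$ is occupied ($\rho_x=1$) independently with probability $p$ and carries a spin $s_x=\pm1$. With $\sigma_x=\rho_xs_x$, the energy and the autocorrelation are

$$H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y,\qquad C(t,t_w)=\mathbb E\big[\sigma_0(t_w+t)\,\sigma_0(t_w)\big]. \tag{2}$$

The initial spins are independent and unbiased. Each spin receives heat-bath updates at rate one, at temperature $T=1/\beta>0$. We write $P_t$ for the semigroup and $\nu_t$ for the law at time $t$ given $\rho$. The symbols $\mathbb E,\mathbb P$ include all randomness, and an overline is the disorder average. Distances are in the sup norm, $B_r(x)$ is the square of radius $r$ about $x$, and $B_r=B_r(0)$. Positive constants $K,c,\gamma,\eta$ depend only on $p,T$ and may change from line to line. The constant $K_k$ also depends on $k$.

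Let $\pi^\pm$ be the plus and minus Gibbs states, and put

$$m_x=\pi^+(\sigma_x),\quad M=\overline{m_0},\quad q=\overline{m_0^2},\quad C_{st}(t)=\overline{\pi^+(\sigma_0P_t\sigma_0)}-q. \tag{3}$$

We need two measures of the domain size. The first is the inverse excess free energy, similar to the inverse excess energy of Ref. [6]. If $\nu_t^N$ and $\pi^N$ are the law at time $t$ and the Gibbs law on the $N\times N$ torus, and $S$ is relative entropy, then

$$f(t)=\limsup_{N\to\infty}N^{-2}\,\overline{S(\nu_t^N|\pi^N)},\qquad L(t)=1/f(t). \tag{4}$$

The function $L$ is nondecreasing. The second measure comes from block sums. For a random field $\zeta$ and $k\ge2$, let

$$\xi_k[\zeta]=\sup_{n\ge1}\Big\|\,n^{-1}\!\!\sum_{x\in[0,n)^2}\!\zeta_x\Big\|_{L^k(\mathbb P)},\qquad \xi_k(t)=\xi_k[\sigma(t)]. \tag{5}$$

Under dynamical scaling, $L$ and every $\xi_k$ are of the order of the domain size. Our bounds do not assume this.

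To define the local phase, call an edge $xy$ *sound* if $\sigma_x\sigma_y=1$. Call $B_{5r}(x)$ *good* if it contains no dual path of diameter at least $r/2$ that crosses only unsound edges. By planar duality, every rectangle in a good box with both sides at least $r$ is crossed in both directions by sound paths.

A sound path of diameter at least $r$ meets the lengthwise crossing of some strip of width $r$ spanning the box, and crossings of horizontal and vertical strips meet each other. All such paths therefore have one sign, which we call $\phi_r(x)$. We put $\phi_r(x)=0$ if the box is not good.

Two good boxes have the same sign if they have the same $r$ and centers within distance $r$. The same is true if they have the same center and their scales differ by at most a factor two. In both cases they share a long sound path. We write $\phi_r(x;t)$ for the value at time $t$ and define

$$r(t)=\lceil L(t)^{1/4}\rceil,\qquad \phi_x(t)=\phi_{r(t)}(x;t),\qquad \Phi(t,t_w)=\mathbb E\big[\phi_0(t_w+t)\phi_0(t_w)\big]. \tag{6}$$

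Our hypothesis is purely static. Let $\varphi_\Lambda$ be the free Fortuin–Kasteleyn (FK) measure in $\Lambda$, with edge parameters $(1-e^{-2\beta})\rho_x\rho_y$ [14]. We require

$$\overline{\varphi_{B_{6r}}\big(B_{5r}\text{ contains a closed dual path of diameter}\ge r/2\big)}\le Ke^{-cr}. \tag{P}$$

A closed dual path is one that crosses only closed edges. Conditions of this type are standard in coarse graining and are expected to hold for all $T<T_c(p)$ [15].

Condition (P) holds at low temperature for every $p>p_c$, the site percolation threshold. Indeed, the FK measure dominates the percolation $\mathbb Q_\beta$ in which edges between occupied sites are open independently with probability $\tanh\beta$ [14]. At $\beta=\infty$, a closed dual path follows a $*$-connected chain of vacancies, and long chains are exponentially rare for $p>p_c$ [16]. By the usual finite-size criterion for finite-range dependent percolation, this persists for large finite $\beta$. Thus there are $\beta_0,c_0>0$, depending only on $p$, such that for $\beta\ge\beta_0$

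$$\overline{\mathbb Q_\beta(\text{a closed dual path of diameter}\ge n\text{ starts at a given face})}\le Ke^{-c_0n}. \tag{7}$$

**Theorem.** *Assume (P). Then $q>0$ and $|C_{st}(t)|\le Kt^{-\eta}$, and $L(t)\ge c\ln t$ for $t\ge3$. The following hold for all $t_w\ge0$ and $k\ge2$.*

*(a) For all $t\ge0$,*

$$\big|C(t,t_w)-C_{st}(t)-q\,\Phi(t,t_w)\big|\le KL(t_w)^{-\gamma}.$$

*(b) For all $t\ge0$,*

$$|\Phi(t,t_w)|\le Kk\left[\frac{\xi_k(t_w)}{L(t_w+t)}\right]^{1-1/k}+KL(t_w)^{-\gamma}.$$

*(c) For all $t\ge3$,*

$$\frac1t\int_t^{2t}|C(v,t_w)|\,dv\le K_k\left[(1+t_w)\Big(\frac1{L(t)}+t^{-\gamma}\Big)\right]^{1-1/k}.$$

*(d) If $p_c<p<1$ and $\beta\ge\beta_0$, there is $\kappa>0$, depending only on $p$, such that*

$$\Phi(t,t_w)\ge1-KL(t_w)^{-\gamma}\qquad\text{for all }t\le L(t_w)^{\kappa/T}.$$

Part (b) is the Fisher–Huse bound. Suppose that a single length $\ell$ governs the coarsening, in the sense that $L\ge c\ell$ and $\xi_k\le K_k\ell$ for every $k$. Then any limit of the aging term at a fixed ratio $x=\ell(t_w+t)/\ell(t_w)$ is at most $K_kx^{-1+1/k}$. Hence $\lambda\ge1$, whatever the growth law.

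Part (c) gives the same exponent at fixed $t_w$, after a time average, whenever growth is slower than every power. With no assumption on growth, it gives decay at least as fast as $(\ln t)^{-1+1/k}$.

We begin the proofs with the loss of memory, using three standard facts [17].

1. All initial and boundary conditions can be coupled monotonically through common update clocks. If $R\ge30t$, the history of a spin during a time $t$ is unaffected by anything outside its box of radius $R$, except with probability $(4t)^R/R!\le e^{-R}$. In particular, local quantities on the torus converge to those on $\mathbb Z^2$.

2. In a rectangle with sides at most $\ell$, for any $\rho$ and any boundary condition, the spectral gap is at least $e^{-K\ell}$ and each configuration has probability at least $e^{-K\ell^2}$. By Ref. [18] this gives the logarithmic Sobolev inequality $\mathrm{Ent}(F)\le e^{K\ell}\mathcal E(\sqrt F)$, where $\mathcal E$ is the Dirichlet form.

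3. If $F=d\nu_t/d\pi$, then $dS/dt\le-\mathcal E(\sqrt F)$. For any observable $X$, we have $\nu(X)\le S(\nu|\pi)+\ln\pi(e^X)$.

**Lemma 1.** *For every $\rho$, every initial law, $t\ge3$ and all large $N$, the relative entropy on the torus at time $t$ is at most $KN^2/\ln t$.*

*Proof.* Choose a grid of at most $KN^2/\ell$ sites that cuts the torus into rectangles with sides at most $\ell$. The marginal on the grid has relative entropy at most $KN^2/\ell$, since single-spin conditional Gibbs probabilities are bounded below. Given the grid, $\pi^N$ is a product over the rectangles. The chain rule and tensorization of fact 2 give

$$S\le KN^2/\ell+e^{K\ell}\mathcal E(\sqrt F).$$

Fact 3 and $S(0)\le KN^2$ then yield $S(t)\le KN^2[\ell^{-1}+\exp(-te^{-K\ell})]$. Take $\ell$ to be a small multiple of $\ln t$. ∎

This proves $L(t)\ge c\ln t$. A soft argument already gives a weaker form of (c), valid at every time and without (P).

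**Proposition.** *For all $p$, $T>0$ and $t\ge16$,*

$$|C(t,t_w)|\le K\,\frac{t_w+\ln\ln t}{\sqrt{\ln t}}. \tag{8}$$

*Proof.* Let $R=\lceil30t_w+\ln\ln t\rceil$. Let $\sigma_x^R$ be the spin at time $t_w$ computed with the dynamics in $B_R(x)$ and free boundary. It differs from $\sigma_x(t_w)$ with probability at most $e^{-R}$.

Given $\rho$, these variables have mean zero and split into $\chi\le(4R+1)^2$ classes, each consisting of independent variables. The inequalities of Hölder and Hoeffding give, for every fixed $\sigma$,

$$\mathbb E\Big[\exp\Big(\theta\sum_x\sigma_x^R\sigma_x\Big)\,\Big|\,\rho\Big]\le e^{\chi\theta^2N^2/2}.$$

Apply fact 3 and Lemma 1 conditionally on the history up to $t_w$, and then Jensen's inequality. For every real $\theta$ this gives

$$\theta\,\mathbb E[\sigma_0^R\sigma_0(t_w+t)]\le K/\ln t+\chi\theta^2/2.$$

Optimizing in $\theta$ proves (8). ∎

**Corollary.** *Let $h$ be positive, increasing and bounded, as in (1), and let $\mathcal C$ be continuous on $[1,\infty)$. Suppose that, for some function $\tilde C(t)\to0$,*

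$$\lim_{t_w\to\infty}\ \sup_{t\ge t_w}\big|C(t,t_w)-\tilde C(t)-\mathcal C(h(t)/h(t_w))\big|=0.$$

*Then $\mathcal C(1)=0$, and the aging term tends to zero uniformly in $t\ge t_w$.*

*Proof.* Let $t\to\infty$ and use (8). This gives $\mathcal C(h(\infty)/h(t_w))\to0$, so $\mathcal C(1)=0$. Also $h(t)/h(t_w)\to1$ uniformly in $t\ge t_w$. ∎

Thus (1) cannot describe an aging term of order one at any $p$ and $T>0$. This is compatible with a good collapse at short times. For the value $\mu=1.035$ of Ref. [4] and $t_w=10^3$, the ratio $h(\infty)/h(t_w)$ is still about $e^{22}$.

From here on we assume (P), and we turn to the stationary term. Let $m_x^\ell\ge m_x$ be the magnetization at $x$ in $B_\ell(x)$ with plus boundary. Let $g_x$ denote either $1$ or $m_x$, and put $Y=|B_r|^{-1}\sum_{x\in B_r}g_x\sigma_x$. The next lemma collects equilibrium estimates. The argument for (11) follows Ref. [9].

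**Lemma 2.** *We have $M>0$ and*

$$\overline{\pi^+(\phi_r(0)\ne1)}\le Ke^{-cr}, \tag{9}$$

$$\overline{m_0^\ell-m_0}\le Ke^{-c\ell}, \tag{10}$$

$$\overline{\pi^+|P_u\sigma_0-m_0|}\le Ku^{-\eta}, \tag{11}$$

$$\overline{\pi^+\big|Y-\overline{g_0m_0}\big|}\le Kr^{-1/2}. \tag{12}$$

*Proof.* In the Edwards–Sokal coupling for $\pi^+$, open edges are sound and infinite clusters are plus. The bonds in any box dominate the free measure of that box [14]. By (P), except with averaged probability $Ke^{-cr}$, no box $B_{5r'}$ with $r'=2^jr$, $j\ge0$, contains a closed dual path of diameter $r'/2$ or more. The open crossings of these boxes then join into an infinite cluster. This proves (9) and $M>0$.

If $\phi_r(0)=1$, a sound plus circuit in $B_{5r}$ surrounds $B_{3r}$. The outermost such circuit is determined by the spins on and outside it. Given this circuit, the mean of $\sigma_0$ is at least $m_0^{5r}$. Hence $m_0\ge m_0^{5r}-2\pi^+(\phi_r(0)\ne1)$, which proves (10).

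Monotonicity and fact 2 give, for every initial configuration,

$$P_u\sigma_0\le m_0^\ell+e^{K\ell^2}\exp(-ue^{-K\ell}).$$

Since $P_u\sigma_0-m_0$ has mean zero under $\pi^+$, its $L^1$ norm is twice the mean of its positive part. Taking $\ell$ to be a small multiple of $\ln u$ proves (11).

For (12), freeze a grid of spacing $\ell=\lceil\sqrt r\rceil$ to plus, and replace $m_x$ by the magnetization in its grid square. By (10) and monotone coupling, a term at distance $j$ from the grid changes by at most $Ke^{-cj}$ in mean. So $Y$ changes by at most $K/\ell$ in mean. Squares that do not touch are now independent, so the standard deviation of the new average is at most $K\ell/r$. ∎

In particular $q\ge M^2>0$, and (11) gives $|C_{st}(t)|\le Kt^{-\eta}$. The next lemma transfers these estimates to the quenched system. We write $\|\cdot\|_{B_r}$ for total variation distance on $B_r$.

**Lemma 3.** *For all $t\ge0$ and $r\ge1$,*

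$$\mathbb P(\phi_r(0;t)=0)\le K\big(rf(t)+e^{-cr}\big), \tag{13}$$

$$\overline{\big\|\nu_t-\tfrac12(\pi^++\pi^-)\big\|_{B_r}}\le K\big(r\sqrt{f(t)}+e^{-cr}\big). \tag{14}$$

*Proof.* Place $n\ge cN^2/r^2$ disjoint translates of $B_{6r}$ on the torus. Let $X$ count those whose central box of radius $5r$ is not good. Whatever the bonds outside one translate, the FK measure inside it dominates the free one. Condition (P) therefore gives

$$\overline{\ln\pi^N(e^{\theta X})}\le nKe^{\theta-cr}.$$

Fact 3 with $\theta=cr/2$, together with translation invariance, proves (13).

Given all other spins, the central boxes are independent under $\pi^N$. Consider for each box the relative entropy of its spins given its boundary spins. By the chain rule and convexity, the sum of the means of these entropies is at most $S(\nu_t^N|\pi^N)$. By Pinsker's inequality, resampling $B_{5r}$ from its conditional Gibbs law thus changes the law on the box and its boundary by at most $Kr\sqrt{f(t)}$ in averaged total variation. This local statement passes to $\mathbb Z^2$.

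By (13), the resampled box contains a sound circuit around $B_{3r}$, except with probability bounded by the right side of (14). Given the outermost circuit, the interior is Gibbs with a constant boundary condition. Monotone coupling shows that its law on $B_r$ is within $\sum_{x\in B_r}(m_x^{2r}-m_x)$ of $\pi^+$ or $\pi^-$, according to the sign of the circuit. The two signs are equally likely by symmetry, and (10) completes the proof. ∎

Joining $x$ to $y$ by a chain of boxes, we obtain from (13)

$$\mathbb P\big(\phi_r(x;t)\ne\phi_r(y;t)\big)\le K(r+|x-y|)\big(f(t)+e^{-cr}\big). \tag{15}$$

This also shows that $f(t)>0$. Otherwise the phases of two boxes at distance $20r\gg t$ would almost always agree, whereas by fact 1 they are almost independent.

We can now establish additivity. Write $L=L(t_w)$, $r=r(t_w)$ and $t'=t_w+t$. We may assume that $L$ is large, and we call a quantity *negligible* if it is at most $KL^{-\gamma}$. For $v\ge t_w$ we have $f(v)\le1/L$. Summing (13) over the scales $r,2r,\dots,r(v)$ gives the first bound below, and (15) gives the second:

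$$\mathbb P\big(\phi_0(v)\ne\phi_r(0;v)\big)\le KL^{-3/4},\qquad \max_{x\in B_r}\mathbb P\big(\phi_x(v)\ne\phi_0(v)\big)\le KL^{-3/4}. \tag{16}$$

*Proof of (a).* Put $u=r/30$. Use (14) on $B_{6r}$ and fact 1. For each $v\ge t_w$, the history in $B_{5r}$ during $[v,v+u]$ can then be coupled to a stationary process in $\pi^\tau$, where $\tau$ is a fair sign. The coupling fails with probability at most $KL^{-1/4}$. By (9) and (16), the phase at any given time in this interval equals $\tau$, except with negligible probability.

For $t\le u$, take $v=t_w$. Up to negligible errors, $C=q+C_{st}(t)$ and $\Phi=1$. This proves (a) for these lags.

For $t>u$, take $v=t'-u$. The Markov property gives

$$C(t,t_w)=\mathbb E\big[\sigma_0(t_w)\,(P_u\sigma_0)(s(v))\big].$$

Up to $2e^{-r}$, the function $P_u\sigma_0$ depends only on spins in $B_r$. By (9), (11) and (14), it differs from $m_0\phi_r(0;v)$ by a negligible amount in mean. The coupling above allows us to replace $\phi_r(0;v)$ by $\phi_0(t')$. Hence

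$$C(t,t_w)=\mathbb E\big[m_0\sigma_0(t_w)\phi_0(t')\big]+O(L^{-\gamma}). \tag{17}$$

For any $t\ge0$, translation invariance and (16) give

$$\mathbb E[g_0\sigma_0(t_w)\phi_0(t')]=\mathbb E[Y(t_w)\phi_0(t')]+O(L^{-3/4}).$$

By (9), (12), (14) and (16), the difference $Y(t_w)-\overline{g_0m_0}\,\phi_0(t_w)$ is negligible in mean. Therefore

$$\mathbb E\big[g_0\sigma_0(t_w)\phi_0(t')\big]=\overline{g_0m_0}\;\Phi(t,t_w)+O(L^{-\gamma}). \tag{18}$$

Take $g=m$ and combine this with (17). Since $C_{st}(t)$ is negligible for $t>u$, (a) follows. ∎

The plateau of $C$ is therefore at $q=\overline{m_0^2}$. For $p<1$ this is strictly larger than the squared magnetization used in Ref. [4], because $m_0$ fluctuates with the disorder.

Next we bound the aging term. The argument of Ref. [3] applies the Cauchy–Schwarz inequality to structure factors, and reaches the exponent $1$ by assuming a scaling form for the two-time structure factor. We avoid that assumption by using Hölder's inequality on each dyadic scale. This exploits the fact that the phase varies only near domain walls.

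**Lemma 4.** *Let $\zeta,\phi$ be jointly translation-invariant fields bounded by $1$. Suppose that $\mathbb P(\phi_x\ne\phi_y)\le(r+|x-y|)\delta$ for some $r\ge1$ and all $x,y$. Then, with a universal constant $K$,*

$$|\mathbb E[\zeta_0\phi_0]|\le Kr\delta+Kk\,(\xi_k[\zeta]\,\delta)^{1-1/k}. \tag{19}$$

*Proof.* Write $\xi=\xi_k[\zeta]$. We may assume $\xi\delta\le1$. In a square of side $2^J$, let $A_j$ be averaging over dyadic squares of side $2^j$. Let $\langle\cdot,\cdot\rangle$ and the norms below refer to expectation combined with the spatial average. Choose $i$ minimal with $2^i\ge r+\xi$. Since the $A_j$ are nested orthogonal projections,

$$\mathbb E[\zeta_0\phi_0]=\langle\zeta,\phi-A_i\phi\rangle+\sum_{j=i}^{J-1}\langle A_j\zeta,\,A_j\phi-A_{j+1}\phi\rangle+\langle A_J\zeta,\phi\rangle.$$

The first term is at most $K(r+\xi)\delta$ in absolute value. By (5), $\|A_j\zeta\|_k\le\xi2^{-j}$, so the last term vanishes as $J\to\infty$.

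The difference $A_j\phi-A_{j+1}\phi$ is bounded by $2$ and has $L^1$ norm at most $K2^j\delta$. Its $L^{k/(k-1)}$ norm is thus at most $K(2^j\delta)^{1-1/k}$. By Hölder's inequality, the sum is at most

$$K\xi\,\delta^{1-1/k}\sum_{j\ge i}2^{-j/k}\le Kk(\xi\delta)^{1-1/k}.\qquad ∎$$

*Proof of (b).* Apply Lemma 4 to $\zeta=\sigma(t_w)$ and $\phi=\phi(t')$. By (15), its hypothesis holds with scale $r(t')$ and $\delta=K/L(t')$. The first term in (19) is then negligible. Now use (18) with $g=1$, and $M>0$. ∎

*Proof of (c).* Let $\zeta_x=m_x\sigma_x(t_w)$. We first show that

$$\xi_k[\zeta]\le K_k(1+t_w). \tag{20}$$

Approximate $\zeta_x$ by $m_x^R\sigma_x^R$ along $R_j=2^j\lceil30t_w+1\rceil$, $j\ge0$. The initial approximation is bounded by $1$. By fact 1 and (10), the $j$th increment has $L^k$ norm at most $Ke^{-cR_j/k}$. Each of these fields is centered and has dependence range at most $KR_j$.

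Split such a field into $KR_j^2$ classes of independent variables and apply the Marcinkiewicz–Zygmund inequality to each class. This bounds its $\xi_k$ by $K_kR_j$ times its $L^k$ norm. Summing over $j$ proves (20). The same proof gives $\xi_k(t_w)\le K_k(1+t_w)$.

Now put $\delta=f(t)+t^{-\gamma}$, which we may assume is at most $1/2$. In this proof only, let $r=\lceil c^{-1}\ln(1/\delta)\rceil$, so that $e^{-cr}\le\delta$.

On the torus, let $F_v$ be the density of the law at time $t_w+v$, conditioned on $\rho$ and $s(t_w)$. Fact 3 gives $\int_0^\infty\mathcal E(\sqrt{F_v})\,dv\le KN^2$. Apply fact 2 in every translate of $B_{5r}$, and average over translates and over $v\in[t,2t]$. The mean relative entropy in the box, given $s(t_w)$ and the spins outside, is then at most $Kr^2e^{Kr}/t$. For small enough $\gamma\le1/4$, this is at most $Kt^{-1/2}$.

By Pinsker's inequality, we may therefore resample $B_{5r}$ at time $t_w+v$, keeping $s(t_w)$ fixed, at an averaged cost $Kt^{-1/4}\le K\delta$. Condition on the outermost sound circuit, as in Lemma 3. Using (10) and (13), we get

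$$\frac1t\int_t^{2t}\big|C(v,t_w)-\mathbb E[\zeta_0\,\phi_r(0;t_w+v)]\big|\,dv\le Kr\delta.$$

By (15), Lemma 4 applies to the expectation with $K\delta$ in place of $\delta$. Together with (20) and $r\delta\le K_k\delta^{1-1/k}$, this proves (c). ∎

It remains to show that the vacancies slow the aging. We use the nearly isolated regions that dominate equilibrium relaxation [9,10] as recorders of the phase. Such a region agrees with its surroundings at both times, but it cannot reverse in between.

*Proof of (d).* We return to the notation of (16) and set

$$n=\Big\lfloor\frac{\ln L}{352\,|\ln(1-p)|}\Big\rfloor,\qquad a=\min\Big\{1,\frac{c_0}{4|\ln(1-\tanh\beta_0)|}\Big\},\qquad b=\Big\lfloor\frac{an}{64}\Big\rfloor.$$

Let $Q=B_{5n}$, and call the set $\{5n+1\}\times[-b,b]$ its *door*. Let $A$ be the event that all other outer neighbors of $Q$ are vacant. Then

$$\alpha=\mathbb P(A)\ge(1-p)^{44n}\ge L^{-1/8}.$$

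We treat all $t\le e^{a\beta n/2}$. For large $L$ this range contains $t\le L^{\kappa\beta}$, with $\kappa=a/(1000\,|\ln(1-p)|)$.

*Step 1: in equilibrium, $Q$ follows the phase.* Let

$$U=\big([0,6n]\times[-b,b]\big)\cup\{x:x_1\ge6n\}.$$

Conditioning on $A$ affects no edge of $Q$ or $U$. By (7), the box $Q$ is good under $\pi^+$ except with averaged probability $Kn^2e^{-c_0n/2}$.

Suppose the left end of $U$ has no open connection to infinity inside $U$. Then a closed dual path joins the upper and lower boundaries of $U$. Its diameter $j$ is at least $2b$, and it starts within distance $K(n+j)$ of the origin. By (7), this has probability at most $Kn^2e^{-cb}$.

An open connection to infinity is plus and contains a path of diameter at least $n$ in $Q$. Hence, given $A$, the averaged probability $\pi^+(\phi_n(0)\ne1)$ is negligible. The symmetric statement holds for $\pi^-$.

*Step 2: $Q$ is slow.* Let $W$ be the event that $Q$ contains a closed dual path of diameter at least $n/2$. By (7) and Markov's inequality, $\mathbb Q_{\beta_0}(W)\le e^{-c_0n/4}$, except for a set of $\rho$ of negligible probability that is independent of $A$.

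For an increasing event of finitely many independent variables with density $\epsilon$, replacing $\epsilon$ by $\epsilon^z$ with $z\ge1$ bounds the new probability by the $z$th power of the old one (Theorem 2.38 of Ref. [19]). Apply this to the closed edges between occupied sites, whose density is $1-\tanh\beta\le e^{-\beta}$. We obtain $\mathbb Q_\beta(W)\le e^{-a\beta n}$. So $Q$ fails to be good under its free Gibbs law with probability at most $e^{-a\beta n}$.

On $A$, run an auxiliary dynamics in $Q$ with the door frozen to minus. Give it the same clocks and the same initial spins as the true process, so that it stays below the true process. The Gibbs laws in $Q$ with any door spins, and the free law, have mutual densities at most $e^{4\beta(2b+1)}$. In a stationary process, the expected number of updates during a time $t$ that end in a given set is $|Q|t$ times its probability.

If the auxiliary process starts from $\pi^+$, the probability that $Q$ ever fails to be good during a time $t$ is therefore at most

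$$e^{8\beta(2b+1)}(1+|Q|t)\,e^{-a\beta n}\le Kn^2e^{-a\beta n/4},$$

which is negligible. While $Q$ stays good, its sign cannot change, because one flip cannot destroy the crossings of two disjoint strips. So if the auxiliary process starts with $\phi_n(0)=1$ and stays good, the true process ends with a long sound plus path in $Q$. In particular it ends with $\phi_n(0)\ne-1$.

*Step 3: the phase persists near $Q$.* Let $D_x=\{\phi_x(t_w)\phi_x(t')=-1\}$. Use (14) on $B_{5r}$, (9) and (16) at each of the times $t_w$ and $t'$. These comparisons with equilibrium cost $KL^{-1/4}$ in total.

On $A$, suppose that the phase is plus at $t_w$. Step 1 gives $\phi_n(0;t_w)=1$, and Step 2 gives $\phi_n(0;t')\ne-1$. Step 1 at time $t'$ then excludes the minus phase. Including the exceptional events and the symmetric case, we get

$$\mathbb P(A\cap D_0)\le KL^{-1/4}+K\alpha L^{-\gamma}.$$

Since $\alpha\ge L^{-1/8}$, the probability $\mathbb P(D_0\mid A)$ is negligible.

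*Step 4: removing the conditioning.* Let $Z$ count the points $x\in B_r\cap20n\mathbb Z^2$ at which the translate $A_x$ of $A$ occurs. This variable is binomial, with mean $\bar Z\ge c\alpha r^2/n^2\ge L^{1/4}$. Thus $\mathbb P(Z<\bar Z/2)\le4L^{-1/4}$.

By (16) and a union bound, the phase is constant on $B_r$ at each of the two times, except with probability $Kr^2L^{-3/4}\le KL^{-1/4}$. Outside these exceptions, $D_0$ forces at least $\bar Z/2$ of the events $A_x\cap D_x$ to occur. Markov's inequality gives

$$\mathbb P(D_0)\le2\,\mathbb P(D_0\mid A)+KL^{-1/4}.$$

By (13), the probability that either phase is zero is also negligible. This proves (d). ∎

Part (d) links the aging to the growth law. If $\Phi(yt_w,t_w)$ stays bounded away from $1$ for some fixed $y$, as it would under $t/t_w$ scaling, then $L(t)\le Kt^{T/\kappa}$. Any power-law growth compatible with that scaling must therefore have $z\ge\kappa/T$. This agrees with the temperature dependence proposed in Ref. [20], and also with logarithmic growth.

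In summary, the additive decomposition observed in Ref. [4] holds under (P), uniformly in the lag, and its plateau is the Edwards–Anderson parameter. The aging term obeys a Fisher–Huse inequality, so the reported violation of $\lambda\ge1$ cannot persist in a regime governed by one length. The fitted form (1) fails at every positive temperature, because its clock stops while the system continues to forget.

We have not proved that a scaling function exists, nor that (P) holds up to $T_c(p)$. We have also not decided whether the true clock is a power of $t$ or a power of $\ln t$. A logarithmic clock, which the simulations favor and which is super-aging in a weaker sense, is consistent with all the bounds above.
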